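# A triangle and a square: a short proof of Socionovo's non-minimality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Socionovo proved that certain abnormal curves $x^a=y^b$ of the sub-Riemannian structure $dz=(x^a-y^b)^2\,dy$ are not length-minimizing. We give a one-page proof of the full theorem. It uses no Stokes formula, series expansion or implicit equation, and it treats $a<b$ and $a>b$ together. The proof also covers two further pairs $(a,b)$, and it extends to branches of exponent between 1 and 2 in the zero set of a general smooth function.

## 1. The theorem

Let $a\ne b$ be positive integers, and put
$$P(x,y)=x^a-y^b,\qquad m=\min\{a,b\},\qquad n=\max\{a,b\}.$$
Give $\mathbb R^3$ the sub-Riemannian structure with orthonormal frame
$$X_1=\partial_x,\qquad X_2=\partial_y+P^2\,\partial_z. \tag{1}$$
An absolutely continuous curve is *horizontal* if $\dot z=P^2\dot y$ almost everywhere. Its length is the Euclidean length of its projection to the $(x,y)$-plane. Thus every piecewise $C^1$ plane path has a horizontal lift of the same length, along which $z$ changes by $\int P^2\,dy$. A curve is *length-minimizing* if it is horizontal and no horizontal curve with the same endpoints is shorter.

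**Theorem 1.** *Suppose that $m\ge3$, or that $(a,b)$ is one of $(2,3)$, $(3,2)$, $(4,2)$, $(5,2)$. Then, for every $T>0$ and all signs $\sigma,\tau\in\{\pm1\}$, the curve*
$$\gamma(t)=(\sigma t^b,\ \tau t^a,\ 0),\qquad 0\le t\le T,$$
*is not length-minimizing.*

With $t^m$ as parameter and $\varepsilon=T^m$, these are the curves $\gamma_\varepsilon^{\pm,\pm}$ of Socionovo [S]. So Theorem 1 contains the main result of that paper, [S, Theorem 1.2], which covers $m\ge3$ and the pairs $(2,3)$ and $(3,2)$.

### Previous results

Some restriction on the exponents is necessary. Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo [C+] proved that $(t^b,t^a,0)$ *is* minimizing for small $T$ when $a=2$ and $b\ge5$ is odd. These were the first non-smooth minimizers. Rossi, Schiavoni Piazza and Socionovo [RSS] extended them through the singular point.

To my knowledge, the only previous proof of the non-minimality theorem is the one in [S, Section 3]. It follows the cut-and-correct method of Leonardi and Monti [LM], also used in [HL] and [PS]. An initial arc is replaced by its chord, and a small loop at the far endpoint restores the value of $z$.

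### What is new

We keep Socionovo's plan of a chord and a loop, but remove the computations. The main change is to draw the loop along level curves of $P$. In the coordinates $u=P$ and $y$, horizontality takes Martinet's classical form $dz=u^2\,dy$ [M]. A square of side $h$ based on $u=0$ then changes $z$ by exactly $-h^3$. The second change is to read the length saved by the chord from a single inscribed triangle, in a way that is symmetric in $a$ and $b$.

| Task | In [S] | Here |
|---|---|---|
| Length saved by the chord | Taylor expansions of arc length and chord length | Heron's formula |
| Effect of the loop on $z$ | Stokes' theorem, winding numbers, a double integral and two binomial sums | The product $h^2\cdot(-h)$ |
| Size of the loop | An implicit equation with a remainder term | A cube root |
| The case $a>b$ | A second construction and computation | No separate case |

The pairs $(4,2)$ and $(5,2)$, and Theorem 2 below, also appear to be new. The proofs use no result from the papers cited.

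## 2. Proof of Theorem 1

The hypothesis is used only through the inequality
$$2ab+a>3(2n-m). \tag{2}$$
For $m\ge3$ it holds because $2ab\ge6n$. For $m=2$ it reads $2n<a+6$, which holds for the four listed pairs.

If $\sigma^a\ne\tau^b$, then $P^2\dot y\neq0=\dot z$ along $\gamma$ for $t>0$, so $\gamma$ is not even horizontal. If $\sigma^a=\tau^b$, the map $(x,y,z)\mapsto(\sigma x,\tau y,\tau z)$ preserves horizontality and length. We may therefore take $\sigma=\tau=1$.

Put $c(t)=(t^b,t^a)$, and note that $P=0$ on $c$. We must find a plane path from $0$ to $c(T)$ that is shorter than $c$ and has $\int P^2\,dy=0$. For small $r\in(0,\min\{1,T\})$, replace the arc $c|_{[0,r]}$ by its chord.

**Step 1. The chord saves at least $\kappa r^{2n-m}$ in length.** The triangle with vertices $0$, $c(r/2)$, $c(r)$ has area
$$A=\tfrac12\,|2^{-a}-2^{-b}|\,r^{m+n}.$$
It lies in $[0,r^m]^2$, so its semiperimeter $s$ is at most $3r^m$. Let $d$ be the length of the chord, and let $d',d''$ be the other two side lengths. Heron's formula gives
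$$A^2=s(s-d)(s-d')(s-d'')\le s^3(s-d).$$
The arc has length at least $d'+d''$. So the saving is at least
$$d'+d''-d=2(s-d)\ge\frac{2A^2}{s^3}\ge\kappa\,r^{2n-m},\qquad \kappa=\frac{(2^{-a}-2^{-b})^2}{54}>0.$$

**Step 2. The chord raises $z$ by at most $r^{2ab+a}$.** On the chord, both $x^a$ and $y^b$ lie in $[0,r^{ab}]$, so $|P|\le r^{ab}$. Also, $y$ increases from $0$ to $r^a$. Hence we can write
$$\int_{\text{chord}}P^2\,dy=h^3,\qquad 0\le h\le r^{(2ab+a)/3}.$$

**Step 3. A loop of length $O(h)$ lowers $z$ by exactly $h^3$.** Put $Y=T^a$ and
$$\Phi(u,y)=\big((u+y^b)^{1/a},\ y\big).$$
Then $\Phi(0,Y)=c(T)$ and $P(\Phi(u,y))=u$. Since $Y>0$, the map $\Phi$ is smooth and $K$-Lipschitz on some disc about $(0,Y)$. Neither the disc nor $K$ depends on $r$. For small $r$, the disc contains the square
$$(0,Y)\to(h,Y)\to(h,Y-h)\to(0,Y-h)\to(0,Y).$$
Its image under $\Phi$ is a loop at $c(T)$ of length at most $4Kh$. On every side of the square except the second, either $u=0$ or $y$ is constant. Therefore
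$$\int_{\text{loop}}P^2\,dy=\int_{\text{square}}u^2\,dy=h^2\cdot(-h)=-h^3.$$

**Conclusion.** Follow the chord, then $c|_{[r,T]}$, then the loop. This path joins $0$ to $c(T)$ and has $\int P^2\,dy=h^3+0-h^3=0$. It is shorter than $c$ by at least
$$\kappa\,r^{2n-m}-4K\,r^{(2ab+a)/3},$$
which is positive for small $r$ by (2). ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### General functions $P$

The proof never evaluates the integral along the chord, so it does not need an explicit formula for $P$. The next theorem shows that the exclusion of branches that are $C^1$ but not $C^2$, the motivation of [S], is not special to $x^a-y^b$.

**Theorem 2.** *Let $P\in C^\infty(\mathbb R^2)$, and define horizontality and length by (1). Let $c:[0,T]\to\{P=0\}$ be a $C^1$ arc with $\partial_xP(c(T))\ne0$. Suppose that, in some Euclidean coordinates $(\xi,\eta)$ on the plane, $c(t)=(t,f(t))$ with*
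$$\lim_{t\to0^+}\frac{f(t)}{t^q}=\lambda\in\mathbb R\setminus\{0\},\qquad 1<q<2.$$
*Then the horizontal curve $(c,0)$ is not length-minimizing.*

*Proof.* Replace $c|_{[0,r]}$ by its chord. The triangle $c(0),c(r/2),c(r)$ has semiperimeter $O(r)$ and area
$$\tfrac12\left|\tfrac r2f(r)-rf(\tfrac r2)\right|\sim\tfrac12|\lambda|\left(\tfrac12-2^{-q}\right)r^{q+1}.$$
As in Step 1, the saving is at least a positive constant times $r^{2q-1}$ for small $r$.

By Taylor's formula, there are constants $p_0,\dots,p_5$ with
$$P=p_0+p_1\xi+p_2\eta+p_3\xi^2+p_4\xi\eta+p_5\xi^3+O(\eta^2+\xi^2|\eta|+\xi^4).$$
Along $c$, the six monomials have the distinct orders $0<1<q<2<1+q<3$ in $t$, and the remainder is $O(t^{2q})$. Since $P\circ c=0$, every monomial of order less than $2q$ has coefficient zero. Otherwise the lowest nonzero term would dominate.

On the chord we have $\xi=O(r)$ and $\eta=O(r^q)$, so $P=O(r^{2q})$. Thus
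$$E:=\int_{\text{chord}}P^2\,dy=O(r^{4q+1}).$$
By the inverse function theorem, $(P,y)$ are smooth coordinates near $c(T)$. Take the square of Step 3 in these coordinates, with $h=|E|^{1/3}$, and reverse it if $E<0$. This loop cancels $E$ and has length $O(r^{(4q+1)/3})$. Since $q<2$, we have $(4q+1)/3>2q-1$. So the new path is shorter for small $r$. ∎

The argument stops exactly at $q=2$. At that value, Cavallucci, Le Donne and Nicolussi Golo [CLN, Introduction] report that $(t|t|,t,0)$ is minimizing near $t=0$ for $P=x^2-y^4$. As they note, this is an exception to the $C^2$ assertion of [S, Corollary 1.3], which we do not claim. It does not affect [S, Theorem 1.2], whose hypotheses exclude $(a,b)=(2,4)$.

### Higher powers

The final remark of [S] extends the theorem to $X_2=\partial_y+P^k\partial_z$ for integers $k\ge2$, with $P=x^a-y^b$. Our proof gives this too.

In the sign reduction, send $z$ to $\sigma^{ak}\tau z$. The chord now changes $z$ by $\pm h^{k+1}$, with $0\le h\le r^{(kab+a)/(k+1)}$. The same square, suitably oriented, cancels this change. The exponent $(kab+a)/(k+1)$ is nondecreasing in $k$, so (2) still suffices.

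### The non-horizontal sign choices

When $\sigma^a\ne\tau^b$, one could replace $\gamma$ by the horizontal lift of $(\sigma t^b,\tau t^a)$. Under (2), this lift is not minimizing either.

After the reflection of Section 2, we have the same arc $c$, with $P=x^a+y^b$. Step 1 is unchanged. The integrals of $P^2\,dy$ over $c|_{[0,r]}$ and over its chord both lie in $[0,4r^{2ab+a}]$. Hence their difference $E$ satisfies $|E|\le4r^{2ab+a}$.

In the coordinates $(P,y)$, the square is now based at $(u_0,Y)$ with $u_0=2T^{ab}>0$. It changes $z$ by $\pm(2u_0h^2+h^3)$, according to its orientation. So it cancels $E$ for some $0\le h\le|E|^{1/3}$, and the conclusion follows as before.
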